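\documentclass[prb,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ti}[1]{\emph{#1.}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\begin{document}
\title{$\mathcal{L}^1$ localization landscape as a confining potential for highly excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\mathcal{L}^2$ localization landscape bounds the amplitude of eigenstates at any energy, but it does not give their exponential decay.
We prove that the $\mathcal{L}^1$-landscape, the sum of absolute values along a row of the Green function, is a confining potential for every tight-binding Hamiltonian, at every energy and in every dimension.
Eigenstates decay exponentially away from its wells, in an explicit distance whose normalization is optimal, and for Hermitian Hamiltonians the wells bound the number of levels.
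On $N$ sites, the landscape follows from $\mathcal{O}(\ln N)$ linear equations with random sources.
In the Anderson model, the distance grows linearly if and only if the fractional-moment condition for localization holds.
A Weyl semimetal shows that the $\mathcal{L}^2$-landscape can neither confine nor count states in this way.
\end{abstract}
\maketitle

\ti{Introduction}---Disorder can trap a wave by interference alone, without any classical barrier~\cite{Anderson1958}.
Much is now known about when this happens, both from multiscale analysis~\cite{FS1983} and from fractional moments of the Green function~\cite{AM1993,ASFH2001}.
It is harder to say where the states of a given sample lie, and how small they are elsewhere, without diagonalizing its Hamiltonian.
The difficulty is greatest deep inside the spectrum, where Dirac points and topological transitions are found.

At the bottom of the spectrum, the localization landscape of Filoche and Mayboroda~\cite{FM2012} provides three kinds of information.
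It bounds the amplitude of the eigenstates.
Its inverse is a confining potential, away from whose wells the states decay exponentially~\cite{Arnold2016,Arnold2019,WZ2021}.
Its wells also count the levels~\cite{DFM2021}.
Filoche, Mayboroda and Tao~\cite{FMT2021} extended confinement to real symmetric matrices with nonpositive hoppings on any graph.
These theories of confinement and counting rely on positivity, which is lost at an interior energy.

Herviou and Bardarson~\cite{HB2020} recovered the amplitude bound at all energies with their $\mathcal{L}^2$-landscape.
Here we recover confinement and counting in the same generality, and at the same order of cost in two dimensions.
We do so by returning to the $\mathcal{L}^1$ norm of the Green function.
We show that the bound of Ref.~\onlinecite{FM2012} can always be multiplied by an exponentially decaying factor, and that in the Anderson model this factor decays throughout the localized phase.
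For the states nearest to a target energy in a localized sample of linear size $L$, the bound at a typical site improves from a power of $1/L$ to $\exp(-cL/\ln^2L)$.

Several other extensions exist.
The comparison-matrix landscape of Lemut \textit{et al.}~\cite{Lemut2020} treats Dirac fermions, provided that the comparison matrix is positive definite.
Row norms of matrix powers were used to detect localized states in Ref.~\onlinecite{LS2018}, and the $\mathcal{L}^2$-landscape was evaluated with random sources in Ref.~\onlinecite{KS2022}.
Landscapes built on $H^\dagger H$ have recently been applied to non-Hermitian and driven systems~\cite{GI2026,DS2026}.
To our knowledge, none of these works proves exponential decay in a landscape distance at a general interior energy.

\ti{$\mathcal{L}^1$ localization landscape}---Let $H$ be any $N\times N$ matrix, not necessarily Hermitian.
We call its indices sites, and they may include internal degrees of freedom.
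Fix a real or complex target energy $E_0$ that is not an eigenvalue, and set $G=(H-E_0)^{-1}$.
An eigenstate $\phi$ with energy $E$ and $\norm{\phi}_2=1$ satisfies $\phi=(E-E_0)G\phi$, which gives the bounds of Refs.~\onlinecite{HB2020} and \onlinecite{FM2012},
\begin{align}
|\phi_j|&\le |E-E_0|\,u^{(2)}_j, & u^{(2)}_j&=\Big(\sum_m|G_{jm}|^2\Big)^{1/2},\label{eq:L2}\\
|\phi_j|&\le |E-E_0|\,u_j\norm{\phi}_\infty, & u_j&=\sum_m|G_{jm}|.\label{eq:L1}
\end{align}
We call $u$ the $\mathcal{L}^1$-landscape.
It solves the usual equation $(H-E_0)u=1$ when $G$ has nonnegative entries, which we do not assume.
Neither bound describes the tails of $\phi$.
Indeed, with $e_j$ the unit vector at site $j$, the Cauchy-Schwarz inequality applied to $[G(H-E_0)]_{jj}=1$ gives
\begin{equation}
u_j\ge u^{(2)}_j\ge 1/\norm{(H-E_0)e_j}_2 .\label{eq:floor}
\end{equation}

The tails are nevertheless controlled by $u$.
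For an energy window of half-width $\omega\ge0$, define the wells and the local decay rate by
\begin{align}
K_\omega&=\{m:\ 1/u_m\le\omega\},\label{eq:wells}\\
\lambda_m&=\ln\left[1+\frac{(1-\omega u_m)_+}{\sum_{l\ne m}|H_{ml}|\,u_l}\right],\label{eq:rate}
\end{align}
where $x_+=\max(x,0)$.
If the denominator vanishes, we set $\lambda_m=0$ on the wells and $\lambda_m=\infty$ elsewhere.
Two distinct sites $m,l$ form a bond if $H_{ml}$ or $H_{lm}$ is nonzero, and we give this bond the length $\min(\lambda_m,\lambda_l)$.
The landscape distance $D_\omega(j,m)$ is the length of the shortest path from $j$ to $m$, and is infinite if there is no path.
It can only decrease when $\omega$ increases.

Our main result is that \emph{if $|E-E_0|\le\omega$, then $K_\omega$ is not empty and, at every site $j$,}
\begin{equation}
|\phi_j|\le |E-E_0|\,u_j\,\max_{m\in K_\omega}\,e^{-D_\omega(j,m)}\,|\phi_m| .\label{eq:main}
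\end{equation}
This sharpens Eq.~\eqref{eq:L1} with no loss in the constant.
Outside the wells, the prefactor $|E-E_0|u_j$ is less than one.
Thus $1/u$ is a confining potential, with the detuning from $E_0$ in the role of the energy, and a single landscape serves all windows.

The proof combines the exponential weights of Agmon~\cite{Agmon1982} and of Combes and Thomas~\cite{CT1973} with a maximum principle for the residual of the weighted state.
Fix $j$, $0<\theta<1$ and $R>0$, and let
\begin{equation}
h_m=-\theta\min\{D_\omega(j,m),R\},\qquad f_m=e^{h_m}\phi_m .
\end{equation}
The residual $r=(H-E_0)f$ is nonzero, and its components are
\begin{equation}
r_m=(E-E_0)f_m+\sum_{l\ne m}H_{ml}\big(1-e^{h_m-h_l}\big)f_l .\label{eq:residual}
\end{equation}
Since $f=Gr$, we have $|f_l|\le u_l\norm{r}_\infty$ at every site.
On each bond at $m$ we have $|h_m-h_l|\le\theta\lambda_m$, so that by convexity
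\begin{equation}
|1-e^{h_m-h_l}|\le e^{\theta\lambda_m}-1\le\theta(e^{\lambda_m}-1).
\end{equation}
By Eq.~\eqref{eq:rate}, the sum in Eq.~\eqref{eq:residual} therefore has modulus at most $\theta(1-\omega u_m)_+\norm{r}_\infty$.
Outside the wells, $\omega u_m<1$ and
\begin{equation}
|r_m|\le\big[\omega u_m+\theta(1-\omega u_m)\big]\norm{r}_\infty<\norm{r}_\infty .
\end{equation}
The maximum of $|r_m|$ is hence attained on a well.
There the sum in Eq.~\eqref{eq:residual} vanishes, so
\begin{equation}
\norm{r}_\infty=|E-E_0|\max_{m\in K_\omega}e^{h_m}|\phi_m| .
\end{equation}
Finally, $h_j=0$ gives $|\phi_j|\le u_j\norm{r}_\infty$.
Taking $R\to\infty$ and $\theta\to1$ proves Eq.~\eqref{eq:main}.

The same argument bounds the Green function.
Take $\omega=0$ and $\phi=Ge_n$.
The first term of Eq.~\eqref{eq:residual} is replaced by $e^{h_n}\delta_{mn}$, so $\norm{r}_\infty\le e^{h_n}+\theta\norm{r}_\infty$ and
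\begin{equation}
|G_{jn}|\le\frac{u_j}{1-\theta}\,e^{-\theta D_0(j,n)},\qquad 0<\theta<1.\label{eq:green}
\end{equation}

The wells also count states.
Let $H$ be Hermitian and $E_0$ real, and let $n_+(\omega)$ and $n_-(\omega)$ be the numbers of eigenvalues in $(E_0,E_0+\omega]$ and $[E_0-\omega,E_0)$.
Then
\begin{equation}
n_\pm(\omega)\le|K_\omega| ,\label{eq:count}
\end{equation}
where $|K_\omega|$ is the number of sites in the wells.
To see this, delete the rows and columns of $G$ that belong to $K_\omega$.
The remaining matrix has absolute row sums below $1/\omega$, so by Gershgorin's theorem its spectrum lies in $(-1/\omega,1/\omega)$.
By Cauchy interlacing~\cite{HJ2013}, $G$ then has at most $|K_\omega|$ eigenvalues on each side of this interval, which is Eq.~\eqref{eq:count}.

It may seem that computing $u$ requires all entries of $G$.
This is avoided by the Cauchy projections that Indyk introduced to estimate $\mathcal{L}^1$ norms of data streams~\cite{Indyk2006}.
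We solve
\begin{equation}
(H-E_0)\,v=\xi ,\label{eq:source}
\end{equation}
where the $\xi_m$ are independent complex Cauchy variables with density $(2\pi)^{-1}(1+|\xi|^2)^{-3/2}$.
Their characteristic function is $e^{-|k|}$, so that of $v_j=\sum_mG_{jm}\xi_m$ is $e^{-u_j|k|}$, whatever the phases of $G$.
Hence
\begin{equation}
\pr\big(|v_j|>\sqrt3\,e^{x}u_j\big)=(1+3e^{2x})^{-1/2}.
\end{equation}
The right-hand side equals $1/2$ at $x=0$, and its slope is below $-1/4$ for $|x|\le1/2$.

Now fix $0<\eta\le1/2$ and $0<p<1$.
Solve Eq.~\eqref{eq:source} for an odd number $n\ge8\eta^{-2}\ln(2N/p)$ of independent sources, and let $\bar u_j$ be $e^\eta/\sqrt3$ times the median of the $n$ values of $|v_j|$.
By Hoeffding's inequality, the median leaves the interval $\sqrt3\,u_j[e^{-\eta},e^{\eta}]$ with probability at most $2e^{-n\eta^2/8}$.
With probability at least $1-p$, therefore,
\begin{equation}
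u_j\le\bar u_j\le e^{2\eta}u_j\quad\text{for all }j.\label{eq:estimate}
\end{equation}
The proofs of Eqs.~\eqref{eq:main}, \eqref{eq:green} and \eqref{eq:count} used $u$ only as an upper bound on the row sums, so they hold with $\bar u$ in its place.

For short-range hopping on an $L\times L$ lattice, nested dissection~\cite{George1973} factorizes the positive definite matrix $(H-E_0)^\dagger(H-E_0)$ in $\mathcal{O}(L^3)$ arithmetic operations.
Each solution of Eq.~\eqref{eq:source} then costs $\mathcal{O}(L^2\ln L)$.
At fixed $\eta$ and $p$ the total remains $\mathcal{O}(L^3)$, as for the $\mathcal{L}^2$-landscape~\cite{HB2020}.

\ti{Anderson model}---Equation~\eqref{eq:main} is useful only if the wells are sparse and the distance grows.
We establish both properties for
\begin{equation}
H_\Lambda=-\sum_{\langle x,y\rangle}(c^\dagger_xc_y+c^\dagger_yc_x)+\sum_xV_xc^\dagger_xc_x
\end{equation}
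on finite sets $\Lambda\subset\mathbb{Z}^d$ with open boundaries.
The $V_x$ are independent and identically distributed with a bounded density.
We fix a real $E_0$, write $G_\Lambda$ for the Green function, and use the maximum norm for $|x-y|$.
Positive constants $c$ and $C$ may change from line to line, but never depend on $\Lambda$.

We show in the Appendix that \emph{the following two statements are equivalent, in every dimension and at every energy.}

(i) There are $0<s<1$ and $\mu,C>0$ such that, for all $\Lambda$ and all $x,y\in\Lambda$,
\begin{equation}
\av|G_\Lambda(x,y)|^s\le Ce^{-\mu|x-y|}.\label{eq:FM}
\end{equation}

(ii) There are $\omega_0,c,C>0$ such that, for all $\Lambda$, $x\in\Lambda$ and $R\ge1$, with probability at least $1-Ce^{-cR^{2/3}}$,
\begin{equation}
D_{\omega_0}(x,y)\ge c|x-y|\quad\text{for all }y\in\Lambda,\ |x-y|\ge R.\label{eq:linear}
\end{equation}

Statement (i) is the fractional-moment condition, a standard rigorous definition of the localized phase.
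Being uniform in $\Lambda$, it also excludes extended surface states.
At strong disorder it holds at all energies, including the band center~\cite{AM1993,ASFH2001}.
The equivalence shows that the landscape misses no part of this phase.

We also show in the Appendix that (i) makes the wells sparse.
Together with Eq.~\eqref{eq:count}, the result is
\begin{equation}
\av\,n_\pm(\omega)\le\av|K_\omega|\le C|\Lambda|\,\omega\,[\ln(1/\omega)]^{3d/2}\label{eq:sparse}
\end{equation}
for $0<\omega\le1/2$.
Wherever the mean density of states is bounded below, so that $\av\,n_\pm\ge c|\Lambda|\omega$, the wells thus count the levels up to a logarithmic factor.

To compare with Eq.~\eqref{eq:L2}, assume (i) and take a cube of $N=L^d$ sites.
We apply Eq.~\eqref{eq:linear} at every $x$, with $R=C(\ln N)^{3/2}$.
With probability at least $1-1/N$, all eigenstates with $|E-E_0|\le\omega\le\omega_0$ then obey
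\begin{equation}
|\phi_x|\le e^{-c\,\mathrm{dist}(x,K_\omega)}\quad\text{if }\mathrm{dist}(x,K_\omega)\ge R,\label{eq:decay}
\end{equation}
where dist is the ordinary distance.
For a window of a few level spacings, $\omega=\mathcal{O}(1/N)$, Eq.~\eqref{eq:sparse} shows that the mean fraction of sites within $L/\ln^2L$ of a well tends to zero.
At all other sites, Eq.~\eqref{eq:decay} gives $|\phi_x|\le\exp(-cL/\ln^2L)$.
In contrast, $|E-E_0|$ is typically at least of order $1/N$ by Wegner's estimate~\cite{Wegner1981}.
By Eq.~\eqref{eq:floor}, the $\mathcal{L}^2$ bound at a typical site is then no smaller than order $L^{-d}$.

\ti{Chiral chain}---The normalization of the distance cannot be improved.
Consider the Su-Schrieffer-Heeger chain~\cite{SSH1979} at $E_0=0$, with alternating hoppings $0<t_1<t_2$, on a ring with an even number of cells.
Its comparison matrix has zero diagonal and is not positive definite.
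We write $H=-t_1P_1-t_2P_2$, where $P_a$ exchanges the two ends of each bond of strength $t_a$, and expand
\begin{equation}
G=-\frac1{t_2}\sum_{n\ge0}\Big(-\frac{t_1}{t_2}\Big)^n(P_2P_1)^nP_2 .\label{eq:ssh}
\end{equation}
Terms that contribute to the same entry have the same sign, so $u_j=1/(t_2-t_1)$.
With $\kappa=(t_2-t_1)/(t_2+t_1)$, Eq.~\eqref{eq:rate} at $\omega=0$ gives $\lambda_m=\ln(1+\kappa)$.

By Eq.~\eqref{eq:ssh}, the exact decay rate per site is $\frac12\ln(t_2/t_1)=\mathrm{artanh}\,\kappa$, which is also the rate of the topological edge state.
The ratio of the two rates tends to one as $\kappa\to0$.
The distance in Eq.~\eqref{eq:green} therefore cannot be multiplied by any constant larger than one.

\ti{Weyl fermions in three dimensions}---Finally, we show that $u$ cannot be replaced by $u^{(2)}$.
Take
\begin{equation}
H(\vec k)=\sigma^x\sin k_x+\sigma^y\sin k_y+\sigma^z\sin k_z
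\end{equation}
on a cube of even side $L$ with antiperiodic boundaries, and $E_0=0$.
Since $H(\vec k)^2$ is proportional to the identity,
\begin{equation}
\big(u^{(2)}_j\big)^2=\frac1{L^3}\sum_{\vec k}\frac1{\sin^2k_x+\sin^2k_y+\sin^2k_z}.
\end{equation}
Near each of the eight nodes, the allowed momenta are offset by $\pi\vec n/L$, where $\vec n$ has odd integer components, and the summand is at most $CL^2/|\vec n|^2$.
As the sum of $|\vec n|^{-2}$ over $|\vec n|\le L$ is $\mathcal{O}(L)$, the $\mathcal{L}^2$-landscape is flat and bounded uniformly in $L$, as in a trivial insulator.

The system nevertheless has plane-wave eigenstates at $E=\pm\sqrt3\sin(\pi/L)$.
For $\omega=|E|$ and large $L$, the potential $1/u^{(2)}$ has no wells at all.
Both Eq.~\eqref{eq:main} and Eq.~\eqref{eq:count} thus fail for $u^{(2)}$, even if the wells are defined with $C\omega$ in place of $\omega$.
The $\mathcal{L}^1$-landscape does detect these states, since Eq.~\eqref{eq:main} forces $\max_ju_j\ge1/|E|$.

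\ti{Discussion}---We have shown that confinement by the localization landscape requires no positivity.
The inverse of the $\mathcal{L}^1$-landscape confines eigenstates at any energy and, for Hermitian Hamiltonians, bounds their number.
It can be computed from logarithmically many linear equations, and its distance characterizes the localized phase of the Anderson model.

The earlier landscapes relate to it as follows.
When the comparison matrix is positive definite, its inverse dominates $|G_{jm}|$ entry by entry~\cite{Lemut2020}.
The landscape of Ref.~\onlinecite{Lemut2020} is then an upper bound on $u$, with larger wells and shorter distances.
The $\mathcal{L}^2$ bound can be the tighter one near the wells, where it remains useful alongside Eq.~\eqref{eq:main}.
At the bottom of the spectrum, the rate of Ref.~\onlinecite{FMT2021} grows as the square root of a low barrier, and is then better than ours, which is linear.
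The chiral chain shows that linear dependence is unavoidable at interior energies.

Percolation of the wells of the conventional landscape has been proposed as a criterion for the mobility edge~\cite{Filoche2024}, but the two thresholds differ on the Bethe lattice~\cite{Tonetti2026}.
Our criterion is exact, at the price of recomputing the landscape at each target energy.
It does not by itself establish localization in any new range of parameters.

Two limitations remain.
As at the bottom of the spectrum, Eq.~\eqref{eq:main} does not exclude a state shared between several resonant wells.
Moreover, the constant $c$ in Eq.~\eqref{eq:decay} is only a lower bound on the true decay rate, and we do not know how the two compare near a mobility edge.

\appendix
\section{Growth of the landscape distance in the Anderson model}

Here we prove the equivalence of (i) and (ii), and Eq.~\eqref{eq:sparse}.
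First-passage percolation has been used to bound Agmon distances for positive operators in Refs.~\onlinecite{AP2021,DGM2023}.
At an interior energy, a distant resonance can make $u_x$ large, so we separate its contributions by length scale, in the spirit of Ref.~\onlinecite{FS1983}.

All Green functions below exist almost surely.
Wegner's estimate~\cite{Wegner1981} states that $\pr(\norm{G_W}\ge\tau)\le C|W|/\tau$ for every finite set $W$ and $\tau>0$.
A row sum is at most $|W|^{1/2}\norm{G_W}$, so
\begin{equation}
\pr\Big(\sum_y|G_W(x,y)|\ge\tau\Big)\le C|W|^{3/2}/\tau .\label{eq:wegner}
\end{equation}

\ti{Truncated landscapes}---Assume (i).
Subadditivity of $z\mapsto z^s$ gives, for every finite $W$,
\begin{equation}
\av\Big(\sum_y|G_W(x,y)|\Big)^s\le C .\label{eq:moment}
\end{equation}
For $x\in\Lambda$ and $k\ge1$, let $Q_k=\{y\in\Lambda:|x-y|\le2^k\}$ and
\begin{equation}
w_k(x)=\sum_{y\in Q_k}|G_{Q_k}(x,y)|,\quad \Delta_k(x)=|w_{k+1}(x)-w_k(x)| .
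\end{equation}
Since $Q_k=\Lambda$ for large $k$, we have for every $k$
\begin{equation}
u_x\le w_k(x)+\sum_{k'\ge k}\Delta_{k'}(x).\label{eq:telescope}
\end{equation}
The resolvent identity gives
\begin{equation}
\Delta_k(x)\le\sum_{(b,b')}|G_{Q_k}(x,b)|\sum_y|G_{Q_{k+1}}(b',y)| .
\end{equation}
The first sum runs over the bonds from $b\in Q_k$ to $b'\in Q_{k+1}\setminus Q_k$.
There are at most $C2^{k(d-1)}$ of them, and each has $|x-b|=2^k$.
We raise this inequality to the power $s/2$, use subadditivity, and apply the Cauchy-Schwarz inequality to each term.
Equations~\eqref{eq:FM} and \eqref{eq:moment} then yield $\av\,\Delta_k^{s/2}\le C2^{k(d-1)}e^{-\mu2^k/2}$.
By Markov's inequality,
\begin{equation}
\pr\big(\Delta_k(x)>2^{-k}\big)\le Ce^{-\mu2^k/4}.\label{eq:increment}
\end{equation}

To prove Eq.~\eqref{eq:sparse}, let $k\ge1$ be the smallest integer with $e^{-\mu2^k/4}\le\omega$, so that $2^k\le C\ln(1/\omega)$.
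By Eqs.~\eqref{eq:telescope} and \eqref{eq:increment}, $u_x\le w_k(x)+1$ except with probability $C\omega$.
Equation~\eqref{eq:wegner} with $\tau=1/\omega-1$ then gives $\pr(u_x\ge1/\omega)\le C\omega[\ln(1/\omega)]^{3d/2}$, and we sum over $x$.

\ti{Localization implies linear growth}---For each $k\ge k_0$, tile $\mathbb{Z}^d$ by cubes of side $2^k$, called $k$-blocks and indexed by $\mathbb{Z}^d$.
A $k$-block is \emph{bad} if it contains a site $x\in\Lambda$ with $\Delta_k(x)>2^{-k}$.
A $k_0$-block is also bad if it contains a site with $w_{k_0}(x)>U$.
We first choose $k_0\ge4$ large and then $U$ large.
By Eqs.~\eqref{eq:moment} and \eqref{eq:increment}, each $k$-block is then bad with probability at most $e^{-\mu2^k/8}$.
This event depends only on the potential within distance $2^{k+1}$ of the block.
At fixed $k$, the events for blocks whose indices are congruent modulo $5$ are therefore independent.

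Enlarge every bad block by two sites in all directions, and call a site of $\mathbb{Z}^d$ \emph{clean} if it lies in no enlarged bad block.
By Eq.~\eqref{eq:telescope}, $u\le U+1$ at all sites of $\Lambda$ within distance two of a clean site.
With $\omega_0=1/(2U+2)$, every bond of $\Lambda$ at a clean site thus has length at least
\begin{equation}
c_0=\ln\left[1+\frac1{4d(U+1)}\right].
\end{equation}

Suppose that $D_{\omega_0}(x,y)<c_0|x-y|/2$ for some $y$ with $|x-y|\ge R$.
Then some path from $x$ to $y$ has fewer than $|x-y|/2$ steps that start at clean sites.
Among all nearest-neighbor paths in $\mathbb{Z}^d$ from $x$ to $y$, choose $\gamma$ to minimize first the number of such steps and then the total number $n$ of steps.
We have $n\ge|x-y|\ge R$, and more than $n/2$ steps of $\gamma$ start inside enlarged bad blocks.

The path $\gamma$ visits an enlarged bad $k$-block at most $d(2^k+3)+1\le2d\,2^k$ times.
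Otherwise, we could replace the part between its first and last visits by a shorter path inside that cube, which contains no clean site.
If $\gamma$ meets $N_k$ enlarged bad $k$-blocks, it follows that $\sum_k2d\,2^kN_k>n/2$.
Since $\sum_{k\ge4}2^{-k/2}<1$, there is a $k\ge k_0$ with $N_k\ge M$, where $M$ is the smallest integer greater than $n2^{-3k/2}/(4d)$.
In particular $M\ge1$, and
\begin{equation}
2^kM\ge\frac{S}{8d},\qquad S=2^k+n\,2^{-k/2}.\label{eq:S}
\end{equation}

It remains to bound, for fixed $n$ and $k$, the probability that some $n$-step path from $x$ meets $M$ enlarged bad $k$-blocks.
Mark the path every $2^k$ steps, starting at $x$.
This gives $J\le1+n2^{-k}\le2^{-k/2}S$ marks.
The block indices of successive marks differ by at most one in each coordinate, so there are at most $3^{dJ}$ sequences of marked blocks.
A block whose enlargement meets the path has an index within distance two of that of a marked block, which leaves at most $5^dJ$ candidates for each sequence.
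The number of possible sets of $M$ blocks is therefore at most $3^{dJ}2^{5^dJ}=e^{C_1J}$, where $C_1$ depends only on $d$.

Each such set contains at least $M/5^d$ blocks with congruent indices.
By independence and Eq.~\eqref{eq:S}, it is entirely bad with probability at most $e^{-c_1S}$, where $c_1=\mu/(64d\,5^d)$.
Neither $C_1$ nor $c_1$ depends on $k_0$ or $U$, so we may include $C_12^{-k_0/2}\le c_1/2$ in our choice of $k_0$.
The probability in question is then at most $e^{C_1J-c_1S}\le e^{-c_1S/2}$.

Finally, $S\ge2^k$, and $S\ge n^{2/3}$ because either $2^k\ge n^{2/3}$ or $n2^{-k/2}\ge n^{2/3}$.
The probability that such a site $y$ exists is hence at most
\begin{equation}
\sum_{n\ge R}\ \sum_{k\ge k_0}e^{-c_1(2^k+n^{2/3})/4}\le Ce^{-cR^{2/3}},
\end{equation}
which proves (ii).

\ti{Linear growth implies localization}---We use Theorem~1.1 of Ref.~\onlinecite{ASFH2001} in the following form.
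For a bounded disorder density and $0<s<1$, there is a constant $c_*>0$, independent of $L$, such that (i) holds as soon as
\begin{equation}
L^{2(d-1)}\max_{W,\,y}\ \av|G_W(0,y)|^s<c_*\label{eq:criterion}
\end{equation}
for one integer $L\ge1$.
The maximum is over sites $y$ with $|y|=L$ and sets $W\subset[-L,L]^d$ that contain $0$ and $y$.

Assume (ii), and consider the landscape and distance of such a set $W$.
Equation~\eqref{eq:wegner} gives $\av\,u_0^{1/2}\le CL^{3d/4}$.
Since $D_0\ge D_{\omega_0}$, Eq.~\eqref{eq:linear} gives $\av\,e^{-D_0(0,y)/4}\le Ce^{-cL^{2/3}}$.
By Eq.~\eqref{eq:green} with $\theta=1/2$ and the Cauchy-Schwarz inequality,
\begin{align}
\av|G_W(0,y)|^{1/4}&\le2^{1/4}\big(\av\,u_0^{1/2}\big)^{1/2}\big(\av\,e^{-D_0(0,y)/4}\big)^{1/2}\nonumber\\
&\le CL^{3d/8}e^{-cL^{2/3}},
\end{align}
uniformly in $W$ and $y$.
Condition~\eqref{eq:criterion} therefore holds with $s=1/4$ for large $L$, which proves (i).

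\end{document}
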